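\documentclass[11pt]{amsproc}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[subsubsection]{Definition}
\newtheorem{ex}[subsubsection]{Example}
\newtheorem{rmk}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\sfd}{\mathsf d}
\newcommand{\sfc}{\mathsf c}
\newcommand{\one}{\mathbf 1}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
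\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{On stable Schur positivity of tensor products in all Lie types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove, for every semisimple Lie algebra, that the embeddings of tensor products conjectured by Chari, Fourier and Sagaki exist after tensoring with an auxiliary representation.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note compares two tensor products that have the same highest weight. Let $\fg$ be a complex semisimple Lie algebra. For a dominant integral weight $\la$, let $V_\la$ be the irreducible representation of highest weight $\la$, and let
\[
\chi_\la(x)=\sum_\eta \dim V_\la(\eta)\,e^{\eta(x)},\qquad x\in\fh_\RR,
\]
be its character. Let $c_{\la\mu}^\nu$ be the multiplicity of $V_\nu$ in $V_\la\otimes V_\mu$. For two pairs of dominant integral weights, write $(\la,\mu)\preceq(\la',\mu')$ if $\la+\mu=\la'+\mu'$ and
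\begin{equation}\label{E:order}
\min\{\la(\al),\mu(\al)\}\leq\min\{\la'(\al),\mu'(\al)\}\quad\text{for every positive coroot }\al .
\end{equation}
Chari, Fourier and Sagaki \cite{CFS} conjectured that $V_\la\otimes V_\mu$ then embeds in $V_{\la'}\otimes V_{\mu'}$. Our main theorem is the stable form of this statement.

\begin{thm}\label{T:main}
Assume that $(\la,\mu)\preceq(\la',\mu')$.
\begin{enumerate}
\item There is a non-zero finite dimensional representation $U$ of $\fg$ and an embedding of $\fg$-modules
\[
V_\la\otimes V_\mu\otimes U\hookrightarrow V_{\la'}\otimes V_{\mu'}\otimes U .
\]
\item Let $\xi\in\fh_\RR$ be strictly dominant. Among the weights $\nu$ with $c_{\la\mu}^\nu\neq c_{\la'\mu'}^\nu$, each one that maximizes $\nu(\xi)$ satisfies $c_{\la\mu}^\nu<c_{\la'\mu'}^\nu$.
\end{enumerate}
\end{thm}

The conjecture itself says that $U$ can be taken to be trivial. We do not prove this, and our argument gives no bound on $U$. On the other hand, the theorem places no restriction on the type of $\fg$ or on the weights, and its proof does not use the classification.

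For $\mathfrak{sl}_n$ the conjecture is due to Lam, Postnikov and Pylyavskyy. It was proved by Speyer \cite{Sp}, after partial results in \cite{LPP,DP} and earlier work of Okounkov \cite{Ok} on log-concavity. For general $\fg$, the inequality between dimensions was proved in \cite{CFS}, together with the case where $\la+\mu$ is a multiple of a minuscule fundamental weight. Barth and Kus \cite{BK} used fusion products to treat types $A_2$, $C_2$ and part of type $G_2$; see also \cite{KM,DF} for recent work on fusion products. We know of no proof in types $F_4$, $E_6$, $E_7$, $E_8$.

Embeddings that exist after tensoring with a third representation were studied by Fritz \cite{Fr} for $\mathrm{SU}(n)$. His criterion asks for strict inequalities between the two weight polytopes, whereas in our situation these polytopes coincide.

\medskip
Theorem~\ref{T:main} rests on a concavity property of the numerator in the Weyl character formula. For strictly dominant $x\in\fh_\RR$, consider the following function of a real, strictly dominant weight $p$:
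\[
h_x(p)=\sum_{w\in W}\sgn(w)\,e^{p(wx-x)} .
\]

\begin{thm}\label{T:hessian}
At every point, the Hessian of $-\log h_x$ is a non-negative linear combination of the squares of the coroots. Consequently, if $(\la,\mu)\preceq(\la',\mu')$, then
\begin{equation}\label{E:numerical}
\chi_\la(x)\chi_\mu(x)\leq\chi_{\la'}(x)\chi_{\mu'}(x)\qquad\text{for all }x\in\fh_\RR .
\end{equation}
\end{thm}

The case $x=0$ of \eqref{E:numerical} is the dimension inequality of \cite{CFS}. The function $h_x$ is the probability that a Brownian motion with drift $x$ stays in the Weyl chamber (see \cite[\S 5]{BBO}). Its ordinary log-concavity therefore follows from the classical theorems of Pr\'ekopa \cite{Pr} and Brascamp--Lieb \cite{BL}. This gives \eqref{E:numerical} only when the four weights are collinear. We show that the heat flow also preserves the finer condition in Theorem~\ref{T:hessian}. The reason is that two roots at an obtuse angle add up to a root or to zero.

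\medskip
Goertzen and Jeralds \cite[Conjecture 1.1]{GJ} state the conjecture for symmetrizable Kac--Moody algebras, and prove containment of supports for $\widehat{\mathfrak{sl}}_2$. We will establish \eqref{E:numerical} for every affine Lie algebra as well, with no condition on the levels (Theorem~\ref{T:numerator}). This accounts for the projection $\Pi$ that appears in \S~\ref{SS:cone}, \S~\ref{SS:heat} and \S~\ref{SS:survival}. For Theorem~\ref{T:main} alone, one may set $\Pi=\id$ everywhere.

\medskip
The note is organized as follows. In \S~\ref{S:concave} we define log-concavity with respect to a root system and show that the heat flow preserves it. In \S~\ref{S:numerator} we prove Theorem~\ref{T:hessian} and a strict version of it. In \S~\ref{S:initial} we show that all initial forms of $\chi_{\la'}\chi_{\mu'}-\chi_\la\chi_\mu$ are strictly positive, unless this difference is zero. By a theorem of Handelman \cite{Han}, this implies Theorem~\ref{T:main} (1). The inequality \eqref{E:numerical} alone would not suffice (see Example~\ref{Ex:caution}).

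\subsection*{Notations and conventions}
The Lie algebra $\fg$ is semisimple, except that it may also be affine in \S~\ref{SS:cone}, \S~\ref{SS:heat} and \S~\ref{SS:survival}. In the affine case $\delta$ is the basic imaginary root, $\sfc$ is the canonical central element, and \eqref{E:order} is imposed for real coroots. We refer to \cite{Kac} for basic facts.

Let $R$ be the set of coroots, i.e.\ the set of all roots of the dual root system. Let $R^+$ be the positive ones and $\al_i$ the simple ones. Let $\fa\subset\fh_\RR$ be the real span of $R$, and put $n=\dim\fa$.

Fix a non-degenerate $W$-invariant form $(\cdot|\cdot)$ on $\fh_\RR$ with $(\al_i|\al_i)>0$. On $\fa$ it is positive definite in the semisimple case, and positive semidefinite with radical $\RR\sfc$ in the affine case. We choose an inner product $\ip\cdot\cdot$ on $\fa$ and an orthogonal projection $\Pi$ such that $(p|q)=\ip{\Pi p}{q}$. Thus in the semisimple case $\Pi=\id$ and $\fa=\fh_\RR$. A weight restricts to a linear form on $\fa$, which we regard as a point of $\fa$ by means of $\ip\cdot\cdot$. Let $C=\{p\in\fa\mid \ip{\al_i}{p}>0\text{ for all }i\}$.

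Symmetric operators on $\fa$ carry the inner product $\ip{S}{T}=\tr(ST)$. We write $\al\be=\frac12(\al\otimes\be+\be\otimes\al)$, regarded as such an operator. For a positive $C^2$ function $u$ we put $H_u=-\nabla^2\log u$.

We denote by $B_t$ the standard Brownian motion in the subspace $\Pi\fa$, and by $P_tu(p)=\EE\,u(p+B_t)$ its semigroup. Its generator is $\frac12\Delta$, where $\Delta$ is the Laplacian along $\Pi\fa$. Finally, we fix a smooth function $\psi$ on $\RR$ that vanishes on $(-\infty,0]$, such that $\psi''>0$ on $(0,\infty)$ and $\psi',\psi''$ are bounded.

\section{Log-concavity with respect to a root system}\label{S:concave}

\subsection{The cone generated by the squares of the coroots}\label{SS:cone}
Besides $R=-R$, we need two standard properties of $R$.
\begin{itemize}
\item[(R1)] If $\al,\be\in R$ and $(\al|\be)<0$, then $\al+\be\in R\cup\{0\}$.
\item[(R2)] If $\al,\be\in R$, then $|(\al|\be)|\leq 2(\be|\be)$.
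\end{itemize}
The first comes from root strings. The second holds because Cartan integers are at most $4$ in absolute value, and because imaginary coroots lie in the radical of $(\cdot|\cdot)$ on $\fa$.

\begin{dfn}
Let $\cK$ be the closed convex cone generated by the operators $\al^2$, $\al\in R$. A function $u$ on an open convex subset of $\fa$ is \emph{$R$-log-concave} if it is positive and $C^2$, and $H_u\in\cK$ at every point. Let $\cL$ be the closure of the set of $R$-log-concave functions on $\fa$, inside the space of all functions $\fa\to[0,\infty)$ with the topology of pointwise convergence.

Two vectors $\ga,\ga'\in\fa$ are \emph{compatible} if $\ip\al\ga\ip\al{\ga'}\geq0$ for all $\al\in R$.
\end{dfn}

The set $\cL$ contains $0$ and is stable under products. It contains $\exp(-k\psi(c-\ip\al p))$ for $\al\in R$, $c\in\RR$ and $k\geq 0$. Hence it contains the indicator functions of the half-spaces $\ip\al p\geq c$ and $\ip\al p>c$.

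\begin{ex}\label{Ex:compatible}
Let $(\la,\mu)\preceq(\la',\mu')$, and put $\ga=\mu'-\mu$ and $\ga'=\la'-\mu$. Then $\la=\mu+\ga+\ga'$, and
\[
\ip\al\ga\ip\al{\ga'}=\la'(\al)\mu'(\al)-\la(\al)\mu(\al).
\]
This is non-negative for every real coroot, by \eqref{E:order}. In the affine case the line $\RR\sfc$ is a limit of lines spanned by real coroots. So $\ga$ and $\ga'$ are compatible.
\end{ex}

\begin{lem}\label{L:closure}
Let $u\in\cL$.
\begin{enumerate}
\item If $\ga,\ga'$ are compatible, then $u(p)\,u(p+\ga+\ga')\leq u(p+\ga)\,u(p+\ga')$ for all $p$.
\item If $u$ is positive and $C^2$ on an open convex set $\Omega$, then it is $R$-log-concave on $\Omega$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The condition is closed, so we may assume that $u$ is $R$-log-concave. Then the logarithm of the ratio of the right side to the left side is
\[
\int_0^1\!\!\int_0^1\ip{H_u(p+s\ga+t\ga')\ga}{\ga'}\,ds\,dt\geq 0 .
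\]

(2) Choose a sequence of $R$-log-concave functions $u_j$ converging to $u$ on a countable dense subset of $\Omega$. The functions $-\log u_j$ are convex, so they converge to $-\log u$ locally uniformly on $\Omega$ by \cite[Theorem 10.8]{Ro}. Therefore $H_{u_j}\to H_u$ as distributions on $\Omega$. As $\cK$ is a closed convex cone, $H_u$ takes values in $\cK$.
\end{proof}

The next lemma is the algebraic input of the whole argument.

\begin{lem}\label{L:square}
If $H\in\cK$, then $2\tr(\Pi H)\,H-H\Pi H\in\cK$.
\end{lem}
\begin{proof}
By continuity we may assume that $H=\sum c_\al\al^2$ is a finite sum with $c_\al\geq0$. Then $H\Pi H=\sum_{\al,\be}c_\al c_\be(\al|\be)\,\al\be$. If $(\al|\be)\neq0$, let $\al*\be$ be $\al+\be$ or $\al-\be$, according as $(\al|\be)$ is negative or positive. If $(\al|\be)=0$, put $\al*\be=0$. By (R1), $\al*\be\in R\cup\{0\}$. In all cases
\[
-(\al|\be)\,\al\be=\tfrac12|(\al|\be)|\big((\al*\be)^2-\al^2-\be^2\big).
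\]
Summing over $\al$ and $\be$ gives
\[
-H\Pi H=\frac12\sum_{\al,\be}c_\al c_\be|(\al|\be)|\,(\al*\be)^2-\sum_\al\Big(\sum_\be c_\be|(\al|\be)|\Big)c_\al\al^2 .
\]
By (R2), the sum in parentheses is at most $2\sum c_\be(\be|\be)=2\tr(\Pi H)$.
\end{proof}

\subsection{The heat flow}\label{SS:heat}
Call a positive $C^2$ function $u$ on $\fa$ \emph{admissible} if it is bounded and $0\leq H_u\leq\theta\cdot\id$ for some constant $\theta$. Write $\sfd(S)$ for the distance from a symmetric operator $S$ to $\cK$. The proof of the following estimate uses Hamilton's method \cite[\S 4]{Ham} for showing that a parabolic system preserves a convex set.

\begin{prop}\label{P:heat}
Let $u$ be admissible with constant $\theta$, and let $u_t=P_tu$. Then $u_t$ is admissible with the same constant, and
\begin{equation}\label{E:heat}
u_t\cdot\sfd(H_{u_t})\leq e^{Lt}P_t\big(u\cdot\sfd(H_u)\big),
\end{equation}
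where $L=2\sqrt n\,\theta$. If $\Pi=\id$, this holds with $L=0$.
\end{prop}
\begin{proof}
Write $u=e^{-V}$. Since $|\nabla V|^2\leq2\theta(V-\inf V)$, the first two derivatives of $u$ are bounded. So $u_t$, $\nabla u_t$ and $\nabla^2u_t$ are continuous on $[0,\infty)\times\fa$ and solve the heat equation for $t>0$. Write $H=H_{u_t}$. Pr\'ekopa's theorem \cite{Pr}, that marginals of log-concave functions are log-concave, gives $H\geq0$. Moreover $H(p)$ is the mean of $\nabla^2V$ minus the covariance of $\nabla V$, for the law of $p+B_t$ weighted by $u$. Hence $H\leq\theta\cdot\id$. Differentiating $u_tH=-\nabla^2u_t+\nabla u_t\otimes\nabla u_t/u_t$, we get
\begin{equation}\label{E:riccati}
(\partial_t-\tfrac12\Delta)(u_tH)=-u_t\,H\Pi H .
\end{equation}

Suppose that \eqref{E:heat} fails at some time $T$. For small $\ve>0$, the function
\[
F(t,p)=e^{-Lt}u_t\,\sfd(H)-P_t\big(u\,\sfd(H_u)\big)-\ve\big(|p|^2+(n+1)t\big)
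\]
attains a positive maximum on $[0,T]\times\fa$, say at $(t_0,p_0)$. Then $t_0>0$ and $H_0:=H(t_0,p_0)\notin\cK$. Let $H_*$ be the point of $\cK$ nearest to $H_0$, and let $N=(H_0-H_*)/\sfd(H_0)$. As $\cK$ is a convex cone, $\ip{N}{H_*}=0$ and $\ip NS\leq0$ for all $S\in\cK$. It follows that $\ip NS\leq\sfd(S)$ for every symmetric $S$, with equality for $S=H_0$.

So if we replace $\sfd(H)$ by $\ip NH$ in the first term of $F$, the resulting function still has a maximum at $(t_0,p_0)$. Applying $\partial_t-\frac12\Delta$ at this point and using \eqref{E:riccati}, we obtain
\begin{equation}\label{E:contra}
L\,\sfd(H_0)+\ip{N}{H_0\Pi H_0}<0 .
\end{equation}

On the other hand, $\ip{N}{H_*\Pi H_*}\geq0$ by Lemma~\ref{L:square}. Since $\|H_*\|\leq\|H_0\|\leq\sqrt n\,\theta$, we also have $\|H_0\Pi H_0-H_*\Pi H_*\|\leq2\sqrt n\,\theta\,\sfd(H_0)$. This contradicts \eqref{E:contra}. If $\Pi=\id$, we use instead
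\[
\ip{N}{H_0^2-H_*^2}=\sfd(H_0)\,\tr\big(N^2(H_0+H_*)\big)\geq0,
\]
which contradicts \eqref{E:contra} with $L=0$.
\end{proof}

\begin{cor}\label{C:heat}
The set of admissible $R$-log-concave functions is stable under products, translations, and the operators $P_t$.
\end{cor}

\begin{rmk}
In type $A$, $R$-log-concavity is the continuous counterpart of the $L$-log-concavity used in \cite{Sp}. In that case the corollary is closely related to the fact that Gaussian convolution preserves log-supermodularity, which follows from the four functions theorem (see e.g.\ \cite[Corollary 4.3]{MMR}).
\end{rmk}

\subsection{Functions on polytopes}\label{SS:polytope}
Here $\fg$ is semisimple. We will have to apply the heat flow to functions that are known to be $R$-log-concave only on a polytope. An \emph{$R$-polytope} is a bounded open set defined by finitely many inequalities $\ip{\be_j}{p}>c_j$ with $\be_j\in R$.

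\begin{prop}\label{P:polytope}
Let $u$ be $R$-log-concave on a non-empty $R$-polytope $\Omega$. Then $P_t(\one_\Omega u)$ is $R$-log-concave on $\fa$ for every $t>0$.
\end{prop}
\begin{proof}
The function $u$ is bounded, since $\log u$ is concave. The operator $P_t$ turns bounded pointwise convergence into convergence of all derivatives. So we may increase the $c_j$ slightly and multiply $u$ by $\exp(-\ve\sum_{\al\in R}\ip\al p^2)$. We can thus assume that $V=-\log u$ is defined on a neighborhood of $\overline\Omega$, where its Hessian is positive definite and lies in $\cK$.

We first extend $V$ to a convex function on $\fa$. Let $\zeta$ be a smooth function, compactly supported in this neighborhood and equal to $1$ on an open set $O\supset\overline\Omega$. A compact convex set is the intersection of the closed balls containing it. So there are finitely many closed balls containing $\overline\Omega$, with centers $z_i$ and radii $r_i$, whose intersection misses the compact set $\operatorname{supp}\zeta\setminus O$. The function $\psi(|p-z_i|-r_i)$ is convex, and its Hessian is bounded and is positive definite outside the $i$th ball. Hence for large $M$ the function
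\[
\widetilde V=\zeta V+M\sum_i\psi(|p-z_i|-r_i)
\]
is convex, is bounded below, has bounded Hessian, and equals $V$ on $\overline\Omega$.

Now let $v_k=\exp\big(-\widetilde V-k\sum_j\psi(c_j-\ip{\be_j}p)\big)$. These functions are admissible and decrease to $\one_{\overline\Omega}u$. Since $H_{v_k}-\nabla^2\widetilde V\in\cK$, we have $\sfd(H_{v_k})\leq\sfd(\nabla^2\widetilde V)$. The latter function is bounded and vanishes on $\overline\Omega$. Therefore $v_k\,\sfd(H_{v_k})\to0$ boundedly. Apply \eqref{E:heat} to $v_k$ with $L=0$, and let $k\to\infty$.
\end{proof}

\begin{cor}\label{C:moving}
For $0\leq s\leq\tau$, let $\Omega_s$ be an $R$-polytope defined by inequalities $\ip{\be_j}p>c_j(s)$, where the $c_j$ are continuous. Let $u$ be $R$-log-concave on $\Omega_\tau$. Then the function
\[
p\mapsto\EE\big[\one_{\{p+B_s\in\Omega_s\text{ for all }s\leq\tau\}}\,u(p+B_\tau)\big]
\]
belongs to $\cL$.
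\end{cor}
\begin{proof}
Replace $c_j$ by $c_j+\ve$, and impose the condition only at the multiples of $2^{-l}\tau$. By the Markov property and repeated use of Proposition~\ref{P:polytope}, the resulting function lies in $\cL$. Let $l\to\infty$ and then $\ve\to0$. By continuity of paths, the limit is the function in the statement.
\end{proof}

Let $g_t$ be the Gaussian kernel on $\fa$, and let $Q_t$ be the semigroup of Brownian motion killed on leaving $C$. By the reflection principle (see \cite[\S 5]{BBO}), the kernel of $Q_t$ is
\begin{equation}\label{E:killed}
k_t(p,q)=\sum_{w\in W}\sgn(w)\,g_t(q-wp),\qquad 0<k_t(p,q)\leq g_t(q-p)\quad(p,q\in C).
\end{equation}
In particular $Q_tF=P_tF$ on $C$ if $F$ is $W$-anti-invariant and grows at most exponentially. Exhausting $C$ by $R$-polytopes, we deduce the following from Corollary~\ref{C:moving} and Lemma~\ref{L:closure} (2).

\begin{cor}\label{C:killed}
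If $u$ is $R$-log-concave on $C$, then so is $Q_tu$.
\end{cor}

\section{The Weyl numerator}\label{S:numerator}
We now apply the preceding results to the function $h_x$. We prove Theorem~\ref{T:hessian} in \S~\ref{SS:survival}. In \S~\ref{SS:strict} we show that, for irreducible $R$, the Hessian stays away from the boundary of $\cK$ on bounded sets.

\subsection{Log-concavity of the numerator}\label{SS:survival}
The following statement contains Theorem~\ref{T:hessian}.

\begin{thm}\label{T:numerator}
Let $\fg$ be semisimple or affine.
\begin{enumerate}
\item If $x\in\fh_\RR$ is strictly dominant, then $h_x$ is $R$-log-concave on $C$.
\item If $(\la,\mu)\preceq(\la',\mu')$, then $\chi_\la(x)\chi_\mu(x)\leq\chi_{\la'}(x)\chi_{\mu'}(x)$ for all $x\in\fh_\RR$, where in the affine case we require $\delta(x)>0$ so that the characters converge.
\end{enumerate}
\end{thm}

Define $\bar x\in\fa$ by $\ip{\bar x}{z}=(x|z)$ for $z\in\fa$. If $x$ is strictly dominant, then $\bar x\in C$. The next formula is well known (see \cite[\S 5]{BBO} for the semisimple case). We recall an argument that covers both cases.

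\begin{lem}\label{L:survival}
Let $x$ be strictly dominant and $p\in C$. Then $h_x(p)$ is the probability that $Z_t=p+t\bar x+B_t$ stays in $C$ for all $t\geq0$, and it is positive.
\end{lem}
\begin{proof}
The vector $z=wx-x$ is a non-positive combination of the $\al_i$, and it is non-zero if $w\neq1$. It satisfies $\frac12(z|z)+(x|z)=0$. So $e^{\ip{Z_t}z}$ is a martingale, bounded by $1$ up to the exit time $T$ from $C$.

In the affine case we have $\ip{Z_t}\sfc\geq\ip p\sfc>0$. The series $h_x$ converges absolutely and uniformly on $\{q\in\overline C\mid\ip q\sfc\geq\ip p\sfc\}$. Indeed, it is a theta series, so this holds on the compact simplex $\ip q\sfc=\ip p\sfc$, and its terms do not increase in absolute value along rays.

In both cases we may therefore sum over $w$, and obtain $h_x(p)=\EE\,h_x(Z_{\min(t,T)})$. The function $h_x$ vanishes on the walls of $C$. On the event $T=\infty$ we have $h_x(Z_t)\to1$ almost surely, because $Z_t/t\to\bar x$. This proves the formula. The probability is positive because, for every $\ve>0$, the event that $|B_t|<\ve(1+t)$ for all $t$ has positive probability.
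\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:numerator}]
By the Markov property and Corollary~\ref{C:heat}, the function
\[
p\mapsto\EE\prod_{s}\prod_i\exp\big(-k\psi(\ve-\ip{\al_i}{p+s\bar x+B_s})\big)
\]
is $R$-log-concave, where $s$ runs over the multiples of $2^{-l}\tau$ in $[0,\tau]$. Let successively $k\to\infty$, $l\to\infty$, $\ve\to0$ and $\tau\to\infty$. By Lemma~\ref{L:survival}, we find $\one_Ch_x\in\cL$. So (1) follows from Lemma~\ref{L:closure} (2).

For strictly dominant $x$, the character formula reads $\chi_\la(x)=e^{\la(x)}h_x(\la+\rho)/h_x(\rho)$. Thus (2) for such $x$ is Lemma~\ref{L:closure} (1), with $p=\mu+\rho$ and $\ga,\ga'$ as in Example~\ref{Ex:compatible}. The general case follows by $W$-invariance and continuity.
\end{proof}

\subsection{Strict log-concavity}\label{SS:strict}
For the rest of the note $\fg$ is semisimple. Let $\varpi(p)=\prod_{\al\in R^+}\ip\al p$. Harish-Chandra's formula \cite[Theorem 2]{HC} says that
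\[
A(p,y):=\sum_{w\in W}\sgn(w)\,e^{\ip{wp}y}=\varpi(p)\varpi(y)J(p,y),
\]
where $J(p,y)$ is a positive constant times the average of $e^{\ip{q}{y}}$, as $q$ runs over the orbit of $p$ under the compact group. So $J$ is real analytic and strictly positive on $\fa\times\fa$, is $W$-invariant in each variable, and is $O(e^{|p||y|})$. Put
\[
S_y(p)=\varpi(p)J(p,y).
\]
Then $P_tS_y=e^{t|y|^2/2}S_y$. By Theorem~\ref{T:numerator} (1), invariance and continuity, $S_y$ is $R$-log-concave on $C$ for \emph{every} $y\in\fa$.

\begin{prop}\label{P:strict}
Assume that $R$ is irreducible. Let $y\in\fa$, and let $Y\subset C$ be bounded. Then there is $\ve>0$ such that $H_{S_y}(p)+E\in\cK$ whenever $p\in Y$ and $E$ is a symmetric operator with $\|E\|\leq\ve$.
\end{prop}
\begin{proof}
The $\al^2$ span the space of symmetric operators. Indeed, for $i\neq j$ let $\be$ be the sum of the simple coroots strictly between $\al_i$ and $\al_j$ in the Dynkin diagram. Then
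\[
2\al_i\al_j=(\be+\al_i+\al_j)^2-(\be+\al_i)^2-(\be+\al_j)^2+\be^2,
\]
and the four vectors on the right lie in $R\cup\{0\}$. Next, we have
\begin{equation}\label{E:polar}
H_{S_y}(p)=\sum_{\al\in R^+}\frac{\al^2}{\ip\al p^2}+H_{J(\cdot,y)}(p).
\end{equation}
So for $p\in C$ and $t\to0$, the operator $t^2H_{S_y}(tp)$ tends to an interior point of $\cK$. Hence there is a non-empty open set $O\subset C$ on which $H_{S_y}$ lies in the interior of $\cK$.

Suppose that the proposition fails. Then there are points $p_k\in Y$ and unit vectors $N_k$ in the dual cone of $\cK$ with $\ip{N_k}{H_{S_y}(p_k)}\to0$. We may assume that $p_k\to p_0\in\overline C$ and $N_k\to N$. Let $R_0=\{\al\in R^+\mid\ip\al{p_0}=0\}$. For $F$ smooth and positive near $p_0$, put
\[
\ell(F)=\sum_{\al\in R^+\setminus R_0}\frac{\ip N{\al^2}}{\ip\al{p_0}^2}+\ip N{H_F(p_0)} .
\]
Pair \eqref{E:polar} at $p_k$ with $N_k$. The terms with $\al\in R_0$ are non-negative, and the sum of the remaining terms tends to $\ell(J(\cdot,y))$. It follows that $\ell(J(\cdot,y))\leq0$, and that $\ip N{\al^2}=0$ for $\al\in R_0$. The second fact shows that
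\begin{equation}\label{E:ell}
\ell(F)=\lim_{C\ni p\to p_0}\ip N{H_{\varpi F}(p)}\geq0\quad\text{if $\varpi F$ is $R$-log-concave on $C$.}
\end{equation}

Let $\phi\in C_c^\infty(O)$. For small $t$ of either sign, $S_y+t\phi$ is $R$-log-concave on $C$. By Corollary~\ref{C:killed}, so is $Q_1(S_y+t\phi)$. By \eqref{E:killed},
\[
Q_1(S_y+t\phi)=S_y\cdot\Big(e^{|y|^2/2}+t\int_O\phi(q)g_1(q)\varpi(q)F_q\,dq\Big),\qquad F_q(p)=e^{-|p|^2/2}\frac{J(p,q)}{J(p,y)} .
\]
According to \eqref{E:ell}, the function $t\mapsto\ell\big(Q_1(S_y+t\phi)/\varpi\big)$ is non-negative. Its value at $t=0$ is $\ell(J(\cdot,y))\leq0$. So its derivative at $t=0$ vanishes. Write $\cN(F)=\ip N{\nabla^2F(p_0)}$. Since $\phi$ is arbitrary, $\cN(F_q)=0$ for $q\in O$, and then for all $q\in\fa$ by analyticity.

The Laplacian in the variable $q$ multiplies $\varpi(q)F_q(p)$ by $|p|^2$. Hence $\cN(|p|^{2j}F_q)=0$ for all $j\geq0$, first for regular $q$ and then for all $q$. Taking $q=y$ gives $\cN(|p|^{2j}e^{-|p|^2/2})=0$. A linear combination of the functions $|p|^{2j}e^{-|p|^2/2}$ agrees with $|p|^2$ to second order at $p_0$. Therefore $2\tr N=\cN(|p|^2)=0$.

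As $R$ is irreducible, $\sum_{\al}\al^2$ is a multiple of the identity. So the non-negative numbers $\ip N{\al^2}$ have sum zero. Since the $\al^2$ span, we get $N=0$, a contradiction.
\end{proof}

For $m\in\fa$ let $\Omega(m)=\{z\in\fa\mid m+z\in C,\ m-z\in C\}$. This is a centrally symmetric $R$-polytope, and it is empty unless $m\in C$. Two points of $C$ have non-negative inner product, so $|z|\leq|m|$ on $\Omega(m)$.

\begin{cor}\label{C:compare}
Assume that $R$ is irreducible. Let $y,y'\in\fa$ and $r>0$. Then there is $\ve>0$ such that, for all $m\in C$ with $|m|\leq r$, the function
\[
z\mapsto S_y(m+z)S_y(m-z)-\ve\,S_{y'}(m+z)S_{y'}(m-z)
\]
is $R$-log-concave on $\Omega(m)$.
\end{cor}
\begin{proof}
Let $F=J(\cdot,y')/J(\cdot,y)$, which is smooth on $\fa$. Our function is the product of $S_y(m+z)S_y(m-z)$ and $1-\ve F(m+z)F(m-z)$. For small $\ve$ the second factor is positive, and the Hessian of its logarithm is $O(\ve)$ uniformly for $|m|,|z|\leq r$. Apply Proposition~\ref{P:strict}.
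\end{proof}

\section{Initial forms of the difference of characters}\label{S:initial}
In this section we fix $(\la,\mu)\preceq(\la',\mu')$ and put
\[
f=\chi_{\la'}\chi_{\mu'}-\chi_\la\chi_\mu=\sum_\eta f_\eta e^\eta .
\]
We assume $f\neq0$, since otherwise Theorem~\ref{T:main} is trivial.

\subsection{Main results}
For $\xi\in\fa$, let $\deg_\xi f$ be the largest value of $\ip\eta\xi$ with $f_\eta\neq0$. The \emph{initial form} $f^\xi$ is the sum of the terms $f_\eta e^\eta$ for which this value is attained. In particular $f^0=f$.

\begin{thm}\label{T:initial}
\begin{enumerate}
\item We have $f^\xi(y)>0$ for all $\xi,y\in\fa$.
\item If $\xi\in C$, then the coefficients of $f^\xi$ are non-negative.
\end{enumerate}
\end{thm}

The proof occupies \S~\ref{SS:two} and \S~\ref{SS:proof}. Let us first deduce Theorem~\ref{T:main}. The following lemma is a form of Handelman's theorem \cite[V.6]{Han}. We give a short derivation, because we need the multiplier to be $W$-invariant.

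\begin{lem}\label{L:handelman}
Let $F=\sum_{j=1}^l a_je^{\eta_j}$, where the $\eta_j$ are distinct integral weights and the $a_j$ are non-zero real numbers. Let $Z=\sum_je^{\eta_j}$. If every initial form of $F$ is strictly positive on $\fa$, then $Z^kF$ has non-negative coefficients for large $k$.
\end{lem}
\begin{proof}
Let $b_1,\dots,b_m\in\RR[z_1,\dots,z_l]$ be homogeneous generators of the ideal of the projective toric variety attached to $\eta_1,\dots,\eta_l$. Let $X$ be their common zero set in the standard simplex. The torus orbits of this variety correspond to the faces of the convex hull of the $\eta_j$ (see \cite[Chapter 5, \S 1]{GKZ}). So for each point of $X$ there are a face, a vector $y\in\fa$ and a constant $c>0$ such that $z_j=ce^{\ip{\eta_j}y}$ if $\eta_j$ lies in that face, and $z_j=0$ otherwise. By hypothesis, the linear form $\sum a_jz_j$ is therefore positive on $X$.

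Put $\sigma=\sum z_j$, and choose an integer $d\geq1$ with $d\geq\deg b_i$ for all $i$. By compactness, the form
\[
\sigma^{2d-1}\sum_ja_jz_j+M\sum_i\sigma^{2d-2\deg b_i}\,b_i^2
\]
is strictly positive on the simplex for large $M$. By P\'olya's theorem \cite{Po}, its product with any large power of $\sigma$ has non-negative coefficients. Now substitute $z_j=e^{\eta_j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
(1) Apply the lemma to $f$. Then $Z^k$ and $Z^kf$ are $W$-invariant, with non-negative integer coefficients. If $\sum m_\eta e^\eta$ is $W$-invariant, the Weyl character formula gives
\[
\chi_{N\rho}\sum m_\eta e^\eta=\sum m_\eta\,\chi_{N\rho+\eta}
\]
as soon as all the weights $N\rho+\eta$ that occur are dominant. So for large $N$, the product $\chi_{N\rho}Z^k$ is the character of a representation $U\neq0$, and $\chi_{N\rho}Z^kf$ is also the character of a representation. The embedding exists by complete reducibility.

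(2) Since $\xi$ is strictly dominant, $f^\xi=\sum(c_{\la'\mu'}^\nu-c_{\la\mu}^\nu)e^\nu$, where the sum runs over the maximizing weights $\nu$. Apply Theorem~\ref{T:initial} (2).
\end{proof}

\subsection{Two particles in the Weyl chamber}\label{SS:two}
Put $a=\la+\rho$, $b=\mu+\rho$, $a'=\la'+\rho$ and $b'=\mu'+\rho$. For $\tau>0$ and a Borel function $G$ on $C\times C$ of at most exponential growth, define
\[
\Lambda_\tau(G)=\iint_{C\times C}\big(k_\tau(a',q)k_\tau(b',q')-k_\tau(a,q)k_\tau(b,q')\big)\,G(q,q')\,dq\,dq' .
\]

\begin{dfn}
A bounded Borel function $G$ on $C\times C$ is \emph{good} if $G(q,q')=G(q',q)$ and if, for every $m\in C$, the function $z\mapsto G(m+z,m-z)$ on $\Omega(m)$ is either zero or $R$-log-concave.
\end{dfn}

The proof of the next proposition follows the pattern of \cite{Sp}. Speyer fixes one half of a skep, and shows that the number of ways to complete it is symmetric and $L$-log-concave. Here the path of the midpoint of two particles plays the role of the fixed half.

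\begin{prop}\label{P:two}
If $G$ is good, then $\Lambda_\tau(G)\geq0$.
\end{prop}
\begin{proof}
Let $B,B'$ be independent Brownian motions. Then $M_s=\frac12(a+b+B_s+B'_s)$ and $D_s=\frac12(B_s-B'_s)$ are independent processes, and $D$ is a Brownian motion run at half speed. For a fixed path $M$, put
\[
\Phi_M(z)=\EE_D\big[\one_{\{z+D_s\in\Omega(M_s)\text{ for all }s\leq\tau\}}\,G(M_\tau+z+D_\tau,\,M_\tau-z-D_\tau)\big].
\]
This function is even, and it lies in $\cL$ by Corollary~\ref{C:moving}. With $\ga,\ga'$ as in Example~\ref{Ex:compatible}, let
\[
z_0=\tfrac12(a-b)=\tfrac12(\ga+\ga'),\qquad z_1=\tfrac12(a'-b')=\tfrac12(\ga'-\ga).
\]
Since $a+b=a'+b'$, we have $\Lambda_\tau(G)=\EE_M[\Phi_M(z_1)-\Phi_M(z_0)]$. Lemma~\ref{L:closure} (1) with $p=-z_0$ gives
\[
\Phi_M(-z_0)\Phi_M(z_0)\leq\Phi_M(-z_1)\Phi_M(z_1).
\]
Hence $\Phi_M(z_0)\leq\Phi_M(z_1)$ for every path $M$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:initial}}\label{SS:proof}
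As $f$ is $W$-invariant, we may assume that $\xi\in\overline C$. Let $W_\xi$ be the stabilizer of $\xi$. It is the Weyl group of $R_\xi=\{\al\in R\mid\ip\al\xi=0\}$. Let $R_1,\dots,R_d$ be the irreducible components of $R_\xi$, and write $\fa=\fa_0\oplus\fa_1\oplus\dots\oplus\fa_d$ as an orthogonal sum, where $\fa_j$ is spanned by $R_j$ for $j\geq1$. Let $\varpi_\xi$ be the product of the positive elements of $R_\xi$. Define
\begin{equation}\label{E:levi}
S^\xi_y(q)=e^{\ip{q_0}{y_0}}\prod_{j=1}^dS^{(j)}_{y_j}(q_j),
\end{equation}
where $S^{(j)}$ is the function of \S~\ref{SS:strict} for the root system $R_j$. It is positive on $C$. When $\varpi_\xi(y)\neq0$, it equals $\varpi_\xi(y)^{-1}\sum_{w\in W_\xi}\sgn(w)e^{\ip{wq}y}$. For $r,s>0$, put
\[
G_{s,y}(q,q')=\one_{\{|q+q'|\leq2r\}}\,e^{s\ip{q+q'}\xi}\,S^\xi_y(q)S^\xi_y(q').
\]
Let $\omega=\deg_\xi f+2\ip\rho\xi$. We express $f^\xi$ as a short time limit of the functionals $\Lambda_\tau$.

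\begin{lem}\label{L:limit}
There are $\kappa,r>0$ such that, for every $y\in\fa$,
\begin{equation}\label{E:limit}
\lim_{s\to\infty}e^{-s(\omega+\kappa|\xi|^2)}\,\Lambda_{\kappa/s}(G_{s,y})=e^{2\kappa\ip y\xi}\,S^\xi_y(\rho)^2\,f^\xi(y).
\end{equation}
\end{lem}
\begin{proof}
Fix $y$, and put
\[
A_s(q)=\sum_{v\in W_\xi\backslash W}\sgn(v)\,e^{s\ip{vq}\xi}S^\xi_y(vq).
\]
If $\varpi_\xi(y)\neq0$, this is $A(q,y+s\xi)/\varpi_\xi(y)$. So for such $y$, and by continuity for all $y$, the function $A_s$ is anti-invariant and satisfies
\[
P_\tau A_s=e^{\tau|y+s\xi|^2/2}A_s,\qquad A_s(\la+\rho)=\chi_\la(y+s\xi)A_s(\rho),
\]
and likewise for $\mu,\la',\mu'$. As $Q_\tau A_s=P_\tau A_s$ on $C$, it follows that
\[
\Lambda_\tau(A_s\otimes A_s)=e^{\tau|y+s\xi|^2}A_s(\rho)^2f(y+s\xi).
\]
When $s\to\infty$ we have $e^{-s\ip\rho\xi}A_s(\rho)\to S^\xi_y(\rho)$ and $e^{-s\deg_\xi f}f(y+s\xi)\to f^\xi(y)$. Take $\tau=\kappa/s$. Then for any $\kappa>0$, the formula \eqref{E:limit} holds with $A_s\otimes A_s$ in place of $G_{s,y}$.

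It remains to bound the contribution of $A_s\otimes A_s-G_{s,y}$. For $p\in\{a,b,a',b'\}$, $v\in W$ and a Borel set $Y\subset C$, put
\[
I_s(p,v,Y)=e^{-s\kappa|\xi|^2/2}\int_Yk_\tau(p,q)\,e^{s\ip{vq}\xi}\,|S^\xi_y(vq)|\,dq .
\]
By \eqref{E:killed} and completing the square,
\[
e^{-s\kappa|\xi|^2/2}\,k_\tau(p,q)\,e^{s\ip{vq}\xi}\leq e^{s\ip{vp}\xi}\,g_\tau(q-p-\kappa v^{-1}\xi).
\]
Let $c$ be the largest of the four numbers $|p||\xi|$. Since $S^\xi_y$ grows at most exponentially,
\begin{equation}\label{E:ld}
\limsup_{s\to\infty}\frac1s\log I_s(p,v,Y)\leq c-\frac{\dist(p+\kappa v^{-1}\xi,\,Y)^2}{2\kappa}.
\end{equation}

If $v\notin W_\xi$, then $v^{-1}\xi\notin\overline C$, and $\dist(p+\kappa v^{-1}\xi,C)\geq\kappa\dist(v^{-1}\xi,C)-|p|$. So we can choose $\kappa$ such that the right side of \eqref{E:ld} is less than $\omega-c$ for $Y=C$, all $v\notin W_\xi$ and all four $p$. We then choose $r$ such that the same holds for $v=1$ and $Y=\{q\in C\mid|q|>r\}$. Neither choice depends on $y$.

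If $|q+q'|>2r$, then $|q|>r$ or $|q'|>r$. Hence $e^{-s\kappa|\xi|^2}\,|\Lambda_\tau(A_s\otimes A_s-G_{s,y})|$ is bounded by a finite sum of products of two integrals $I_s$. In each product, one factor has exponential rate at most $c$ and the other has rate less than $\omega-c$. So the sum is $o(e^{s\omega})$.
\end{proof}

We now prove Part (1). By \eqref{E:levi}, $G_{s,y}(m+z,m-z)$ is a non-negative function of $m$ times
\[
\prod_{j=1}^dS^{(j)}_{y_j}(m_j+z_j)\,S^{(j)}_{y_j}(m_j-z_j).
\]
If $z\in\Omega(m)$, then $m_j\pm z_j$ lie in the dominant chamber of $R_j$. The $j$th factor is therefore $R_j$-log-concave in $z_j$, and so $R$-log-concave in $z$. Thus $G_{s,y}$ is good. Proposition~\ref{P:two} and Lemma~\ref{L:limit} give $f^\xi\geq0$ on $\fa$.

Next suppose that $y-y'\in\fa_j$ for a single $j$. We claim that there is $\ve>0$, independent of $s$, such that $G_{s,y}-\ve G_{s,y'}$ is good. If $j\geq1$, this is Corollary~\ref{C:compare} for $R_j$, because only points $m$ with $|m|\leq r$ contribute. If $j=0$, then
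\[
G_{s,y}-\ve G_{s,y'}=\big(1-\ve e^{2\ip m{y'-y}}\big)G_{s,y},\qquad m=\tfrac12(q+q'),
\]
and the first factor is positive for $|m|\leq r$ when $\ve$ is small. This proves the claim.

By Proposition~\ref{P:two} and Lemma~\ref{L:limit} again, $f^\xi(y')>0$ implies $f^\xi(y)>0$. Since $f^\xi$ is non-negative and not identically zero, it is positive at some point. Changing one component at a time, we see that it is positive everywhere.

For Part (2), let $\xi\in C$. Then $G_{s,y}=\one_{\{|m|\leq r\}}e^{2\ip m{y+s\xi}}$. Every bounded non-negative Borel function of $m$ is good. So by Proposition~\ref{P:two}, the expression under the limit in \eqref{E:limit}, as a function of $y$, is the Laplace transform of a positive measure supported in the ball of radius $2r$. Setting $y=0$ shows that the masses of these measures stay bounded as $s\to\infty$. Passing to a weak limit along a sequence, we find that $e^{2\ip{\kappa\xi+\rho}y}f^\xi(y)$ is the Laplace transform of a positive measure with compact support. By uniqueness of the Laplace transform, the coefficients of $f^\xi$ are non-negative. \qed

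\subsection{Some examples}

\begin{ex}
Let $x=t\check\rho$ with $t>0$, where $\check\rho$ is half the sum of the positive coroots. The Weyl denominator formula gives $h_x(p)=\prod_{\al\in R^+}(1-e^{-t\ip\al p})$, so
\[
H_{h_x}(p)=\sum_{\al\in R^+}\frac{t^2}{4\sinh^2(t\ip\al p/2)}\,\al^2 .
\]
Theorem~\ref{T:hessian} says that an expansion of this shape persists for all $x$, although $h_x$ no longer factors over the coroots.
\end{ex}

\begin{ex}
Any two dominant weights $\ga,\ga'$ are compatible. So for all dominant integral $\mu,\ga,\ga'$, in every finite type, there is $U\neq0$ with
\[
V_{\mu+\ga+\ga'}\otimes V_\mu\otimes U\hookrightarrow V_{\mu+\ga'}\otimes V_{\mu+\ga}\otimes U .
\]
This includes the stable form of the log-concavity of $m\mapsto V_{m\la}$, and of the comparisons between the products $V_{m\rho}\otimes V_{m'\rho}$ considered in \cite{BJ}.
\end{ex}

\begin{ex}\label{Ex:caution}
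For a general virtual character, stable positivity lies strictly between positivity of values and positivity of multiplicities. For $\mathfrak{sl}_3$, the function $(\chi_{\omega_1}-\chi_{\omega_2})^2+1$ is strictly positive. But its initial form $(e^{\omega_1}-e^{\omega_2})^2$ has zeros, so its product with a non-zero character is never a character. For $\mathfrak{sl}_2$, the virtual character $\chi_4-\chi_2+\chi_0$ is not a character, while its product with $\chi_4$ is $\chi_8+\chi_4+\chi_0$. Removing $U$ from Theorem~\ref{T:main} will therefore require a further argument.
\end{ex}

\begin{thebibliography}{MMR}

\bibitem[BK]{BK} L. Barth and D. Kus, \emph{Graded decompositions of fusion products in rank 2}, Kyoto J. Math. 62 (2022).

\bibitem[BBO]{BBO} P. Biane, P. Bougerol and N. O'Connell, \emph{Littelmann paths and Brownian paths}, Duke Math. J. 130 (2005), 127--167.

\bibitem[BJ]{BJ} R. Biswal and S. Jeralds, \emph{Components of $V(m\rho)\otimes V(n\rho)$}, arXiv:2605.29802.

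\bibitem[BL]{BL} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976), 366--389.

\bibitem[CFS]{CFS} V. Chari, G. Fourier and D. Sagaki, \emph{Posets, tensor products and Schur positivity}, Algebra Number Theory 8 (2014), 933--961.

\bibitem[DF]{DF} \emph{The dual fusion algebra: Algebraic properties and Schur positivity}, preprint, arXiv:2612.37094.

\bibitem[DP]{DP} G. Dobrovolska and P. Pylyavskyy, \emph{On products of $\mathfrak{sl}_n$ characters and support containment}, J. Algebra 316 (2007), 706--714.

\bibitem[Fr]{Fr} T. Fritz, \emph{Asymptotic and catalytic containment of representations of $\mathsf{SU}(n)$}, arXiv:2205.10899.

\bibitem[GKZ]{GKZ} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

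\bibitem[GJ]{GJ} T. Goertzen and S. Jeralds, \emph{Tensor product embeddings and support containment in affine type}, arXiv:2612.36117.

\bibitem[Ham]{Ham} R. S. Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. 24 (1986), 153--179.

\bibitem[Han]{Han} D. Handelman, \emph{Positive polynomials and product type actions of compact groups}, Mem. Amer. Math. Soc. 54 (1985), no. 320.

\bibitem[HC]{HC} Harish-Chandra, \emph{Differential operators on a semisimple Lie algebra}, Amer. J. Math. 79 (1957), 87--120.

\bibitem[Kac]{Kac} V. G. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[KM]{KM} A. Khoroshkin and I. Makedonskyi, \emph{On fusion product and $N!/k$-conjecture}, arXiv:2610.07461.

\bibitem[LPP]{LPP} T. Lam, A. Postnikov and P. Pylyavskyy, \emph{Schur positivity and Schur log-concavity}, Amer. J. Math. 129 (2007), 1611--1622.

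\bibitem[MMR]{MMR} M. Madiman, J. Melbourne and C. Roberto, \emph{Four function theorems through optimal transport and entropic analogs}, arXiv:2512.19003.

\bibitem[Ok]{Ok} A. Okounkov, \emph{Log-concavity of multiplicities with application to characters of $U(\infty)$}, Adv. Math. 127 (1997), 258--282.

\bibitem[Po]{Po} G. P\'olya, \emph{\"Uber positive Darstellung von Polynomen}, Vierteljschr. Naturforsch. Ges. Z\"urich 73 (1928), 141--145.

\bibitem[Pr]{Pr} A. Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) 34 (1973), 335--343.

\bibitem[Ro]{Ro} R. T. Rockafellar, \emph{Convex analysis}, Princeton University Press, 1970.

\bibitem[Sp]{Sp} D. E. Speyer, \emph{L-log-concavity and a proof of the conjecture of Lam, Postnikov and Pylyavskyy}, arXiv:2601.05007.

\end{thebibliography}
\end{document}
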